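# A short proof of the Ergemlidze–Győri–Methuku theorem on induced complete bipartite graphs and an odd cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergemlidze, Győri and Methuku determined asymptotically the maximum number of edges in a $C_{2k+1}$-free graph with no induced $K_{2,t}$, where $(k,t)\neq(2,2)$, or with no induced $K_{3,3}$. We give a short proof. The upper bounds use only greedy paths, double counting and convexity. Both follow from one inequality: in a $C_{2k+1}$-free graph of large average degree, a vertex chosen with probability proportional to its degree has, on average, at most about half of all vertices at distance two. The proof also gives the error terms $O(n)$ and $O(n^{4/3})$, respectively.

## 1. Introduction

Let $\mathrm{ex}(n,\{C_{2k+1},K_{s,t}\text{-ind}\})$ be the maximum number of edges in an $n$-vertex graph with no cycle of length $2k+1$ and no induced $K_{s,t}$. Answering a question of Loh, Tait, Timmons and Zhou [12], Ergemlidze, Győri and Methuku proved the following.

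**Theorem 1** ([6]). *Let $k\ge2$. Suppose that $s=2\le t$ or $s=t=3$, and that $(k,s,t)\ne(2,2,2)$. Then*
$$\mathrm{ex}(n,\{C_{2k+1},K_{s,t}\text{-ind}\})=(1+o(1))\,(t-s+1)^{1/s}(n/2)^{2-1/s}.$$

The lower bound comes from classical constructions, as it does in [6]. For these $s,t$, Füredi [7] and Brown [3] constructed $K_{s,t}$-free graphs on $m$ vertices with $(\frac12+o(1))(t-s+1)^{1/s}m^{2-1/s}$ edges. Take $m=\lfloor n/2\rfloor$ and pass to the bipartite double cover. It is $K_{s,t}$-free, has no odd cycle, and has twice as many edges.

The content of Theorem 1 is therefore the upper bound. We prove it in a sharper form. Throughout, implied constants depend only on $k$ and $t$.

**Theorem 2.** *For $k,s,t$ as in Theorem 1, every $n$-vertex $C_{2k+1}$-free graph $G$ with no induced $K_{s,t}$ satisfies*
$$e(G)\le (t-s+1)^{1/s}(n/2)^{2-1/s}+O(n^{2-2/s}).$$

### Previous work

When $K_{s,t}$ is forbidden as a subgraph, the asymptotic formula is due to Erdős and Simonovits [5] for $\{C_4,C_5\}$, and to Keevash, Sudakov and Verstraëte [11] for $\{C_4,C_{2k+1}\}$. Allen, Keevash, Sudakov and Verstraëte [1] proved it for $K_{2,t}$ and $K_{3,3}$ using the sparse regularity lemma. Jiang, Longbrake and Ma [10] gave a regularity-free proof of this non-induced result, with a power-saving error term, for sufficiently large $k$.

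The case excluded from Theorem 1 behaves differently. A recent preprint of Cui, Győri, Zhang and Zhu [4] shows that the answer there is $(\frac{2}{3\sqrt3}+o(1))n^{3/2}$.

The only earlier proof of Theorem 1 that we know is the original one. It has three parts.

- For $s=2$ and $k\ge3$, it deletes all edges in triangles, using the Győri–Li theorem [9]. It then controls the minimum and maximum degrees, counts walks to find a dense bipartite subgraph, and applies the Zarankiewicz bound.
- For $s=k=2$, it uses a separate argument with its own degree reductions and its own count of paths.
- For $s=t=3$, it uses [9] to reduce to [1], and so depends on sparse regularity.

### What is new

Our proof of Theorem 2 uses no outside result from extremal graph theory. Its main simplification is inequality (1) below, which gives the constant for both $K_{2,t}$ and $K_{3,3}$ and requires no control of the degrees. We need no regularity lemma, no bound on the number of triangles, and no reduction of the minimum or maximum degree. The case $k=2$ needs only a one-line observation in place of a second proof.

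Several ingredients are known, and we prove each of them here. The sparseness of distance layers appears in [14, 11, 6]. Walks of length three are counted in [5, 11, 6]. Bounding the codegrees of non-adjacent pairs follows [12, 6], and discarding edges in triangles to make a biclique induced comes from [6]. Counting triples inside a single neighbourhood is Nikiforov's route [13] to Füredi's bound [8] for $K_{3,3}$.

## 2. The key inequality

Let $G$ be a $C_{2k+1}$-free graph, where $k\ge2$, with $n$ vertices and average degree $d>0$. Write $d_v$ for the degree of $v$, and $N_i(v)$ for the set of vertices at distance exactly $i$ from $v$. Write $e(S)$ for the number of edges inside a set $S$. The length of a path is its number of edges.

Call a graph *$r$-thin* if it has no nonempty subgraph of minimum degree at least $r$. Removing vertices of degree less than $r$ one at a time shows that an $r$-thin graph on $m$ vertices has at most $(r-1)m$ edges and is $r$-colourable. In a graph of minimum degree at least $r$, a path can be extended greedily as long as fewer than $r$ vertices have to be avoided.

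**Lemma 3.** *For every vertex $v$, both $G[N_1(v)]$ and $G[N_2(v)]$ are $2k$-thin.*

*Proof.* Suppose that one of them has a subgraph $F$ of minimum degree at least $2k$. Take a path $w_1\dots w_{2k}$ in $F$. It suffices to find a common neighbour of $w_1$ and $w_{2k}$ outside $F$, since this closes a $C_{2k+1}$. If $F$ lies in $N_1(v)$, take $v$.

Now let $F$ lie in $N_2(v)$. For each vertex $w$ of $F$, fix a neighbour $p(w)\in N_1(v)$. The ends $x,y$ of any path of length $2k-3$ in $F$ satisfy $p(x)=p(y)$, since otherwise $v\,p(x)\,x\dots y\,p(y)$ is a $C_{2k+1}$.

Greedily choose a path $Q$ in $F$ of length $2k-4$ that starts at $w_2$ and avoids $w_1$ and $w_3$. Let $u$ be its last vertex. Each of $w_1Q$, $w_3Q$ and $w_3\dots w_{2k}$ is a path of length $2k-3$. Hence
$$p(w_1)=p(u)=p(w_3)=p(w_{2k}),$$
and this vertex is the required common neighbour. ∎

For any set $S$ we have $\sum_{v\in S}d_v\le e(G)+e(S)$. Also, $w\in N_2(v)$ if and only if $v\in N_2(w)$. So Lemma 3 gives the key inequality
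$$\sum_v d_v\,|N_2(v)|=\sum_w\ \sum_{v\in N_2(w)}d_v\ \le\ n\big(e(G)+2kn\big)=nd\Big(\frac n2+\frac{2kn}{d}\Big). \tag{1}$$

Let $D_v=\sum_{a\in N_1(v)}d_a$, and note that $\sum_vD_v=\sum_v d_v^2$. Let $m_v$ be the number of edges between $N_1(v)$ and $N_2(v)$. Lemma 3 also gives
$$D_v=d_v+2e(N_1(v))+m_v\le m_v+4kd_v. \tag{2}$$

In each of the next two sections we bound $m_v$ in terms of $|N_2(v)|$, sum over $v$, and apply (1).

## 3. Proof of Theorem 2 for $K_{2,t}$

Suppose that $G$ has no induced $K_{2,t}$ and that $(k,t)\ne(2,2)$. The common neighbourhood of two non-adjacent vertices has no independent set of size $t$, and it is $2k$-colourable by Lemma 3. Hence *two non-adjacent vertices have fewer than $K:=2kt$ common neighbours.*

Let $X(v)$ be the set of vertices in $N_2(v)$ that have at least $t$ common neighbours with $v$.

**Lemma 4.** *For every vertex $v$, we have $\sum_{w\in X(v)}d_w=O(n)$.*

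*Proof.* If $w\in X(v)$, then some two common neighbours $a,b$ of $v$ and $w$ are adjacent. If $k=2$, then $t\ge3$, and a third common neighbour $c$ gives the pentagon $vabwc$. So $X(v)$ is empty in this case.

Let $k\ge3$. There are at most $Kn$ edges between $N_1(v)$ and $N_2(v)$, and at most $2kn$ inside $N_2(v)$. It therefore suffices to show that the bipartite graph between $X(v)$ and $N_3(v)$ is $(2K+2k)$-thin.

Suppose it has a subgraph $F$ of minimum degree at least $2K+2k$. Take $w\in X(v)$ in $F$, with $a,b$ as above. Take a path in $F$ of length $2k-5$ starting at $w$. It ends at some $z\in N_3(v)$. Since $z$ is adjacent to neither $a$ nor $b$, fewer than $2K$ of its neighbours are adjacent to $a$ or $b$. So we can extend the path in $F$ by one more vertex $w'\in X(v)$ that is adjacent to neither. Let $c\in N_1(v)$ be a neighbour of $w'$. Then $c\notin\{a,b\}$, and $v\,a\,b\,w\dots z\,w'\,c$ is a $C_{2k+1}$, a contradiction. ∎

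By (2) and the definition of $X(v)$,
$$D_v\le (t-1)|N_2(v)|+K|X(v)|+4kd_v. \tag{3}$$
In particular $D_v=O(n)$, so $\sum_vd_v^2=\sum_vD_v=O(n^2)$. The relation $w\in X(v)$ is symmetric, so Lemma 4 gives $\sum_vd_v|X(v)|=O(n^2)$. Multiplying (3) by $d_v$, summing, and using (1), we obtain
$$\sum_vd_vD_v\le (t-1)\frac{n^2d}{2}+O(n^2).$$

The left side is at least $nd^3$. This case of the Blakley–Roy inequality [2] follows from the AM–GM inequality, summed over the $nd$ ordered pairs $(v,a)$ of adjacent vertices:
$$\sum_vd_vD_v=\sum_{(v,a)}d_vd_a\ \ge\ \sum_{(v,a)}\Big(3d^2-\frac{d^3}{d_v}-\frac{d^3}{d_a}\Big)\ \ge\ 3nd^3-2nd^3.$$

Thus
$$d^2\le (t-1)\frac n2+O(n/d). \tag{4}$$
We may assume that $d\ge\sqrt{n/2}$, as otherwise there is nothing to prove. Then (4) gives $d\le\sqrt{(t-1)n/2}+O(1)$. Multiplying by $n/2$ completes the proof. ∎

## 4. Proof of Theorem 2 for $K_{3,3}$

Suppose that $G$ has no induced $K_{3,3}$, and fix a vertex $v$.

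**Lemma 5.** *At most $2kn$ edges between $N_1(v)$ and $N_2(v)$ lie in triangles of $G$.*

*Proof.* Otherwise these edges contain a bipartite graph $F$ of minimum degree at least $2k$. Take an edge $aw$ of $F$ with $a\in N_1(v)$ and $w\in N_2(v)$, and a triangle $azw$ of $G$. Here $z\ne v$, because $w$ is not adjacent to $v$. Extend the path $azw$ greedily from $w$ by $2k-3$ edges of $F$. The resulting path has $2k$ vertices, avoids $v$, and has both ends in $N_1(v)$. With $v$ it forms a $C_{2k+1}$, a contradiction. ∎

Let $H$ be the bipartite graph of edges between $N_1(v)$ and $N_2(v)$ that lie in no triangle of $G$. Suppose that three vertices $a,b,c\in N_1(v)$ have two common neighbours $w,w'$ in $H$. By the definition of $H$, the sets $\{a,b,c\}$ and $\{w,w'\}$ are independent in $G$. Then $\{a,b,c\}$ and $\{v,w,w'\}$ form an induced $K_{3,3}$, which is impossible.

Writing $h_w$ for the degree of $w$ in $H$, we therefore have
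$$\sum_{w\in N_2(v)}\binom{h_w}{3}\le\binom{d_v}{3},\qquad\text{and so}\qquad \sum_{w\in N_2(v)}\max(h_w-2,0)^3\le d_v^3.$$
By Hölder's inequality,
$$e(H)\le d_v|N_2(v)|^{2/3}+2n. \tag{5}$$
With (2) and Lemma 5, this gives $D_v\le d_v|N_2(v)|^{2/3}+O(n)$.

Now sum over $v$. By the concavity of $x^{2/3}$, with weights $d_v/(nd)$, and by (1),
$$nd^2\le\sum_vd_v^2=\sum_vD_v\le nd\Big(\frac n2+\frac{2kn}{d}\Big)^{2/3}+O(n^2). \tag{6}$$
We may assume that $d\ge(n/2)^{2/3}$, so $n/d=O(n^{1/3})$. Dividing (6) by $nd$ gives $d\le(n/2)^{2/3}+O(n^{1/3})$. Multiplying by $n/2$ completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 5. Two by-products

Neither statement below is needed for Theorem 1.

**Stability.** *In the setting of Theorem 1, every asymptotically extremal graph can be made bipartite by deleting $o(e(G))$ edges.* For extremal graphs in the non-induced problem, this was proved in [1].

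Let $\beta$ be the largest number of edges in a bipartite subgraph of $G$. For every set $S$ we have $\sum_{v\in S}d_v\le \beta+2e(S)$. So (1) remains true with $\beta/d+4kn/d$ in place of $n/2+2kn/d$. Then (4) and (6) both give
$$d\le (t-s+1)^{1/s}\big(\beta/d+O(n/d)\big)^{1-1/s}+o(d)$$
whenever $d\sim(t-s+1)^{1/s}(n/2)^{1-1/s}$. This forces $\beta/d\ge(1-o(1))n/2$, that is, $\beta\ge(1-o(1))e(G)$.

**Larger bicliques.** *The upper bound of Theorem 2 also holds for all $t\ge s\ge3$ and $k\ge2$.*

We use the following theorem of Nikiforov [13]. Let $p,q\ge2$ and $0\le j\le p-2$ be integers. If a bipartite graph with parts $A,B$ has no complete bipartite subgraph with $p$ vertices in $A$ and $q$ in $B$, then its number of edges is at most
$$(p-j-1)^{1/q}|B||A|^{1-1/q}+(q-1)|A|^{1+j/q}+j|B|.$$

If $G$ has no induced $K_{s,t}$, the argument of Section 4 shows that $H$ satisfies this hypothesis with $A=N_2(v)$, $B=N_1(v)$, $p=t-1$ and $q=s$. Take $j=s-3$ and use the resulting bound in place of (5). Then (6) becomes
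$$nd^2\le(t-s+1)^{1/s}\,nd\Big(\frac n2+\frac{2kn}d\Big)^{1-1/s}+O(n^{3-3/s}).$$
We may assume that $d\ge(n/2)^{1-1/s}$. Dividing by $nd$ gives $d\le(t-s+1)^{1/s}(n/2)^{1-1/s}+O(n^{1-2/s})$, as required.
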